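\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\title[A unimodality conjecture for $q$-Fibonomials]{A unimodality conjecture of Bergeron, Ceballos and K\"ustner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A20; Secondary 05A30, 11B39, 13D40}
\keywords{$q$-Fibonomial coefficient, unimodality, complete intersection, FiboCatalan number}
\begin{document}
\begin{abstract}
We show that every $q$-Fibonomial coefficient
$\prod_{i=1}^n(1-q^{F_{m+i}})/(1-q^{F_i})$ is unimodal, as conjectured by
Bergeron, Ceballos and K\"ustner (2020). For $m,n\ge4$ its coefficients
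increase strictly up to the middle, unless $m=n=4$.
We bound the first differences from below by the Hilbert function of a
one-dimensional complete intersection plus a periodic correction.
A triangular system of binomials shows that the Hilbert function
dominates the correction. It follows that the rational $q$-FiboCatalan
polynomials have nonnegative coefficients.
\end{abstract}
\maketitle

\section{Introduction}
We settle the conjecture of Bergeron, Ceballos and K\"ustner~\cite{BCK}
that the $q$-Fibonomial coefficients are unimodal. Their positivity
conjecture for rational $q$-FiboCatalan polynomials is a consequence.

Let $F_0=0$, $F_1=F_2=1$, $F_3=2,\ldots$ be the Fibonacci numbers, let
$[a]_q=1+q+\cdots+q^{a-1}$, and let $\N$ be the set of nonnegative integers.
The coefficient of $q^k$ in a power series $G$ is written $G_k$, and is zero
for $k<0$. The degree of a rational function is the degree of its numerator
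minus that of its denominator.

The $q$-Fibonomial coefficient is
\[
 P_{m,n}(q)=\prod_{i=1}^n\frac{1-q^{F_{m+i}}}{1-q^{F_i}}=P_{n,m}(q).
\]
Sagan and Savage~\cite{SS} interpreted $P_{m,n}(1)$ as a number of
path--domino tilings of an $m\times n$ rectangle. Bergeron, Ceballos and
K\"ustner found a weight on these tilings with generating function
$P_{m,n}$, so $P_{m,n}\in\N[q]$. This polynomial is palindromic, of degree
\[
 T=F_{m+n+2}-F_{m+2}-F_{n+2}+1.
\]
Write $\delta_k$ for the coefficient of $q^k$ in $(1-q)P_{m,n}$. The
conjecture asserts that $\delta_k\ge0$ for $k\le T/2$. We prove it, together
with a strict form.

\begin{theorem}\label{main}
The polynomial $P_{m,n}$ is unimodal for all $m,n\ge0$.
If $m,n\ge4$ and $(m,n)\ne(4,4)$, then $\delta_k\ge1$ for $0\le k\le T/2$.
\end{theorem}

The exception is needed. For $m=n=4$ we have $T=40$ and
\[
 (1-q)P_{4,4}\equiv\frac{1-q^5-q^8+q^{18}}{(1-q)(1-q^2)(1-q^3)}
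 \pmod{q^{21}},
\]
which gives $\delta_{20}=44-27-19+2=0$.

Connelly, Ito, Martinez, Shevchenko and Yang~\cite{CIMSY} proved the
conjecture for $n\le3$, and we know of no earlier result that covers all
parameters. They also showed that the conjecture implies FiboCatalan
positivity. Their treatment of $n=3$ rests on products of the form
$[a_1]_q\cdots[a_s]_q[b]_{q^r}$, and they point out that the factorizations
for $n\ge4$ are not of this form. For the Gaussian polynomials, unimodality
is due to Sylvester~\cite{Sylvester} and strict unimodality to Pak and
Panova~\cite{PP}. Those proofs use representation theory, for which no
Fibonacci counterpart is known to us.

The plan of our proof comes from Prellberg's solution~\cite{Prellberg} of
the Prellberg--Stanton conjecture. He isolates a correction determined by
values at roots of unity, and shows that it is dominated by first
differences of Gaussian coefficients. Those differences are dimensions, by
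Sylvester's theorem, and he bounds them from below with a triangular family
of semi-invariants. We replace Sylvester's theorem by a weighted complete
intersection, and the semi-invariants by a triangular system of binomials.
We also use the observation of Andrews~\cite{Andrews} and of Reiner, Stanton
and White~\cite{RSW} that the quotient of a symmetric unimodal polynomial by
a $q$-integer can be controlled one residue class at a time.

Suppose that $3\le n\le m$. Put $N=m+n$, $g=\gcd(m,n)$, and
\begin{equation}\label{defY}
 Y=\frac{\prod_{i=1}^{n-3}(1-q^{F_{m+i}})}{\prod_{h=3}^{n}(1-q^{F_h})},
 \qquad E=\deg Y=F_{N-1}-F_{m+2}-F_{n+2}+3.
\end{equation}
We shall use three expressions for the same rational function:
\begin{equation}\label{defR}
 R=\frac{(1-q)P_{m,n}}{1-q^{F_N}}
  =\frac{(1-q)P_{m,n-1}}{1-q^{F_n}}
  =\frac{(1-q^{F_{N-1}})(1-q^{F_{N-2}})}{1-q}\,Y.
\end{equation}
Its degree is $L=E+F_N-1=T+1-F_N$. In general $R$ is not a polynomial, and
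its coefficients are not symmetric. Define the correction $\eps$ and the
central value $y$ by
\[
 \eps(k)=R_k-R_{L-k}\quad(k\in\Z),\qquad
 y=\max\bigl(Y_{\lfloor E/2\rfloor},Y_{\lceil E/2\rceil}\bigr).
\]

\begin{theorem}\label{domination}
For $3\le n\le m$, the series $Y$ belongs to $\N[[q]]$. If $n\ge4$, then
$y\ge|\eps(k)|$ for every $k\in\Z$, and the inequality is strict unless
$m=n=4$.
\end{theorem}

The link with Theorem~\ref{main} is the identity
\begin{equation}\label{split}
 \delta_k=R_k-R_{k-F_N}=R_{L-k}-R_{k-F_N}+\eps(k).
\end{equation}
For $k$ near $T/2$, the difference $R_{L-k}-R_{k-F_N}$ is a sum of
consecutive coefficients of $Y$ centred at $E/2$.
Section~\ref{estimates} estimates $Y$ and $\eps$, and
Section~\ref{proofs} proves the two theorems.
Section~\ref{catalan} treats the FiboCatalan quotients and their
multinomial analogues.

\section{Two coefficient estimates}\label{estimates}
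We need a lower bound for the coefficients of $Y$ and an upper bound for
$|\eps|$. Both use the classical identities
\begin{equation}\label{fib}
 F_{s+t}=F_sF_{t+1}+F_{s-1}F_t,\qquad \gcd(F_s,F_t)=F_{\gcd(s,t)}.
\end{equation}
If $\zeta\ne1$ is a zero of some $1-q^{F_s}$ with $s\ge1$, its \emph{rank}
is the least $r\ge1$ with $\zeta^{F_r}=1$. Then $r\ge3$, and $\zeta^{F_s}=1$
holds exactly when $r\mid s$.

We also need the standard reciprocity for rational generating functions.
Let $G$ be a product of $u$ factors $1-q^\alpha$ divided by a product of $v$
such factors. Suppose that $G$ has degree $e$ and only simple poles. Then
\begin{equation}\label{recip}
 G_k-(-1)^{u-v}G_{e-k}=\sum_\zeta c_\zeta\zeta^{-k}\quad(k\in\Z),\qquad
 c_\zeta=\lim_{q\to\zeta}(1-q/\zeta)G(q),
\end{equation}
where $\zeta$ runs over the poles. Indeed $G(q)=(-1)^{u-v}q^eG(1/q)$, so the
left side is the coefficient of $q^k$ in the expansion of $G$ at $0$ minus
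that in its expansion at $\infty$. Partial fractions give the right side.

The next criterion is well known; compare~\cite[Section~5]{Prellberg}
and~\cite{YZ}. A \emph{form} means a weighted homogeneous polynomial.

\begin{lemma}\label{criterion}
Give $x_1,\ldots,x_v$ positive integer weights $\beta_1,\ldots,\beta_v$, and
let $\alpha_1,\ldots,\alpha_u$ be positive integers, with $u\le v$. Suppose
that, for each $J\subseteq\{1,\ldots,v\}$, at least $|J|-(v-u)$ of the
$\alpha_i$ lie in the additive monoid generated by $\{\beta_h:h\in J\}$.
Then general forms $f_i$ of weights $\alpha_i$ are a regular sequence, and
$\C[x_1,\ldots,x_v]/(f_1,\ldots,f_u)$ has Hilbert series
$\prod_i(1-q^{\alpha_i})/\prod_h(1-q^{\beta_h})$.
\end{lemma}
\begin{proof}
Let $O_J\subseteq\C^v$ consist of the points whose nonzero coordinates are
those indexed by $J$. If $\alpha_i$ lies in the monoid, some monomial of
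weight $\alpha_i$ has no zero on $O_J$. For each $x\in O_J$, the equation
$f_i(x)=0$ is then a nontrivial linear condition on $f_i$. Counting
dimensions in the incidence variety shows that the common zeros of general
$f_1,\ldots,f_u$ in $O_J$ have dimension at most $v-u$. This holds for all
$J$, so the ideal has height $u$. A polynomial ring is Cohen--Macaulay, and
both assertions follow.
\end{proof}

\begin{lemma}\label{lower}
For $3\le n\le m$ we have $Y\in\N[[q]]$. If also $n\ge4$ and $m\ge5$, then
\begin{equation}\label{lowerbound}
 Y_l+Y_{E-l}\ge\kappa F_{m-2}^{\,n-4}\quad(l\in\Z),\qquad
 \text{where }\kappa=\left\lfloor\frac{F_{m+1}-2}{6}\right\rfloor\ge1.
\end{equation}
In particular, $y\ge\frac12\kappa F_{m-2}^{\,n-4}$.
\end{lemma}
\begin{proof}
Give $x_h$ weight $F_h$ for $3\le h\le n$. We apply Lemma~\ref{criterion} to
forms $f_1,\ldots,f_{n-3}$ of weights $F_{m+1},\ldots,F_{N-3}$.

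\smallskip\noindent\emph{The monoid condition.}
Fix $J\subseteq\{3,\ldots,n\}$ with $j=|J|$. Let $\Sigma$ be the set of
$s\ge1$ for which $F_s$ lies in the monoid generated by $\{F_h:h\in J\}$.
We must find $j-1$ elements of $\Sigma$ in $I=\{m+1,\ldots,N-3\}$, so we may
assume $j\ge2$. The set $\Sigma$ contains $J$, and it is closed under
addition by~\eqref{fib}. Put $a=\min J$ and $b=\max J$, and let $d$ be the
least difference between two elements of $J$.

If $d=1$, then $\Sigma$ contains two consecutive integers that are at most
$n$. By the Fibonacci recurrence it contains all of $I$, and
$|I|=n-3\ge j-1$.

If $d=2$, the numbers $F_h$ with $h\in J$ have greatest common divisor one.
We use a weak form of Schur's bound for the Frobenius number. Each residue
class modulo $F_a$ contains a sum of fewer than $F_a$ generators, so the
monoid contains every integer that is at least $F_aF_b$. Since
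$F_{a+b-1}\ge F_aF_b$ by~\eqref{fib}, every $s\ge a+b-1$ lies in $\Sigma$.
Hence
\[
 |\Sigma\cap I|\ge\min(n-3,\;N-1-a-b).
\]
As $N\ge2b$, the second entry is at least $b-a-1\ge2j-3\ge j-1$. The first
is also at least $j-1$.

If $d\ge3$, consider the subset $J+b\N$ of $\Sigma$. Any $b$ consecutive
positive integers contain exactly $j$ of its elements, so
$\{m+1,\ldots,N\}$ contains at least $j$. Distinct elements of $J+b\N$ differ
by at least three, because $a\ge3$. Thus at most one of $N-2,N-1,N$ belongs
to it, and at least $j-1$ elements lie in $I$.

Lemma~\ref{criterion} now shows that $Y$ is the Hilbert series of
$\C[x_3,\ldots,x_n]/(f_1,\ldots,f_{n-3})$ for general $f_i$. In particular,
$Y\in\N[[q]]$.

\smallskip\noindent\emph{A triangular system.}
Assume $n\ge4$ and $m\ge5$. The variables $x_3,x_4$ have weights two and
three. For each $w\ge2$, choose a monomial $\mu_w$ of weight $w$ in these two
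variables. By~\eqref{fib},
\[
 F_{m+i}=F_{i+3}F_{m-2}+F_{i+2}F_{m-3}.
\]
The following binomials therefore have the required weights:
\[
 f_1^0=\mu_{F_{m+1}-6\kappa}\,(x_4^{2\kappa}-x_3^{3\kappa}),\qquad
 f_i^0=\mu_{F_{i+2}F_{m-3}}\,x_{i+3}^{F_{m-2}}-\mu_{F_{m+i}}
 \quad(2\le i\le n-3).
\]
Restrict them to the slice $x_3=x_4=z\ne0$, which has the $n-3$ coordinates
$z,x_5,\ldots,x_n$. The first equation becomes $z^\kappa=1$. For $i\ge2$, the
$i$th equation sets $x_{i+3}^{F_{m-2}}$ equal to a power of $z$. There are
exactly $M=\kappa F_{m-2}^{\,n-4}$ solutions, and at each of them the Jacobian
matrix is triangular with nonzero diagonal.

By the implicit function theorem, every system sufficiently close to $f^0$
has at least $M$ distinct zeros on the slice. The general systems of
Lemma~\ref{criterion} are dense in the usual topology. We may thus fix a
regular sequence $f_1,\ldots,f_{n-3}$ with distinct zeros
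$\xi_1,\ldots,\xi_M$ on the slice.

\smallskip\noindent\emph{Independent forms.}
Choose polynomials $\varphi_s(z,x_5,\ldots,x_n)$, for $1\le s\le M$, such
that $\varphi_s$ is $1$ at $\xi_s$ and $0$ at the other $\xi_t$. The ratio
$\tau=x_4/x_3$ has weight one and equals $1$ on the slice. Hence
\[
 \psi_s=\varphi_s\bigl(x_3/\tau^2,\;x_5/\tau^{F_5},\ldots,x_n/\tau^{F_n}\bigr)
\]
has weight zero and agrees with $\varphi_s$ on the slice. Its denominator is
a monomial in $x_3,x_4$. For every sufficiently large $l$, some monomial
$\mu$ of weight $l$ in $x_3,x_4$ clears all these denominators. Evaluation at
the $\xi_t$ shows that the forms $\mu\psi_1,\ldots,\mu\psi_M$ are linearly
independent modulo $(f_1,\ldots,f_{n-3})$. So $Y_l\ge M$ for all large $l$.

Finally, all poles of $Y$ are simple. This is clear at $q=1$. At a root of
rank $r$, the denominator in~\eqref{defY} vanishes to order
$\lfloor n/r\rfloor$, and the numerator to order at least
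$\lfloor(n-3)/r\rfloor\ge\lfloor n/r\rfloor-1$. By~\eqref{recip}, the sum
$Y_l+Y_{E-l}$ is a periodic function of $l\in\Z$. It equals $Y_l$ for $l>E$,
so it is at least $M$ everywhere. This proves~\eqref{lowerbound}, and the
choice $l=\lfloor E/2\rfloor$ gives the bound for $y$.
\end{proof}

\begin{lemma}\label{upper}
Let $3\le n\le m$, and let $\zeta$ run over the $F_g$th roots of unity other
than $1$. Then
\begin{equation}\label{epsformula}
 \eps(k)=\frac1{F_N}\sum_\zeta(1-\zeta)P_{m,n}(\zeta)\zeta^{-k}.
\end{equation}
In particular, $\eps=0$ if $g\le2$. Writing $r$ for the rank of $\zeta$, we
have
\begin{equation}\label{upperbound}
 |\eps(k)|\le\frac2{F_n}\sum_\zeta\ \prod_{t=1}^{n/r-1}\frac{F_{m+tr}}{F_{tr}}
 <2F_{m+2}^{\lfloor n/3\rfloor-1}.
\end{equation}
\end{lemma}
\begin{proof}
The first two expressions in~\eqref{defR} show that the poles of $R$ are
simple, differ from $1$, and satisfy $\zeta^{F_N}=\zeta^{F_n}=1$. They are
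therefore $F_g$th roots of unity. The product formula for $R$ has equally
many factors above and below, so~\eqref{recip} gives~\eqref{epsformula}.

Fix a root $\zeta$ in the sum, of order $o$ and rank $r$. Then $r$ divides
both $m$ and $n$. If $s$ is a positive multiple of $r$, then
\[
 F_{s+i}\equiv(-1)^{i+1}F_{s-i}\pmod o\qquad(0\le i\le s).
\]
Indeed, the two sides agree for $i=0,1$ and satisfy the same recurrence in
$i$. Since $|1-\zeta^c|=|1-\zeta^{-c}|$, it follows that the nonzero number
\[
 \prod_{0<i<r}\bigl|1-\zeta^{F_{tr+i}}\bigr|
\]
is the same for all $t\ge0$. In $P_{m,n}$, the factors whose indices are not
divisible by $r$ make up $n/r$ such blocks in the numerator and $n/r$ in the
denominator. Their absolute values cancel. Taking limits in the other
factors gives
\[
 |P_{m,n}(\zeta)|=\prod_{t=1}^{n/r}\frac{F_{m+tr}}{F_{tr}}.
\]
The last factor is $F_N/F_n$, and $|1-\zeta|\le2$. This proves the first
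inequality in~\eqref{upperbound}. For the second, there are fewer than $F_n$
roots, each has $r\ge3$, and
$F_{m+i}=F_iF_{m+1}+F_{i-1}F_m\le F_iF_{m+2}$ for $i\ge1$.
\end{proof}

\section{Positivity of the first differences}\label{proofs}
We first compare the two estimates, and then prove unimodality by induction
on the smaller parameter.

\begin{proof}[Proof of Theorem~\ref{domination}]
The first assertion is part of Lemma~\ref{lower}. Let $4\le n\le m$.

Suppose that $m\ge8$, and put $x=F_{m-2}$. Then $x\ge8$, $\kappa\ge5$, and
\[
 F_{m+2}=5F_{m-2}+3F_{m-3}\le8x\le x^2.
\]
Also $2\lfloor n/3\rfloor-2\le n-4$. Lemmas~\ref{lower} and~\ref{upper} give
\[
 |\eps(k)|<2x^{n-4}<\tfrac52x^{n-4}\le y.
\]
If $n<m\le7$, then $g\le2$. Hence $\eps=0$, while $y>0$ by
Lemma~\ref{lower}.

Four cases remain:
\[
\begin{array}{c|c|c|c}
 m=n & E & \text{lower bound for }y & \text{upper bound for }|\eps(k)|\\ \hline
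 4 & 0 & Y_0=1 & 1\\
 5 & 11 & Y_5=2 & 1\\
 6 & 50 & Y_{25}=19 & 5\\
 7 & 168 & 375/2 & 1
\end{array}
\]
For $n=4,5,7$, every root in~\eqref{upperbound} has rank $n$. The products
are empty, so the integer $\eps(k)$ has absolute value less than two. For
$n=6$, the root $-1$ has rank three and the other six roots have rank six.
Hence $|\eps(k)|\le\frac28(17+6)<6$.

For $n=5$, the coefficient $Y_5$ counts the partitions $5$ and $3+2$.
For $n=6$, we have
\[
 Y=\frac{(1-q^{13})(1-q^{21})(1-q^{34})}{(1-q^2)(1-q^3)(1-q^5)(1-q^8)}.
\]
The numbers of partitions of $25$, $12$ and $4$ with parts in
$\{2,3,5,8\}$ are $26$, $6$ and $1$, so $Y_{25}=19$. For $n=7$, the entry
comes from Lemma~\ref{lower}, with $\kappa=3$ and $F_5=5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By symmetry we may assume $n\le m$. We fix $m$ and use induction on $n$.
For $n\le2$, the polynomial $P_{m,n}$ is a product of at most two
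$q$-integers, and is unimodal. Let $n\ge3$, assume that $P_{m,n-1}$ is
unimodal, and fix $k$ with $0\le k\le T/2$.

\smallskip\noindent\emph{1. Two monotonicity properties.}
Put $D=\deg P_{m,n-1}=L+F_n-1$. The second expression in~\eqref{defR} and the
induction hypothesis give
\begin{equation}\label{steps}
 R_l\ge R_{l-F_n}\qquad(l\le D/2).
\end{equation}
The third expression gives
\begin{equation}\label{sums}
 R_l=\sum_{i\le l}Y_i\qquad(l<F_{N-2}),
\end{equation}
and all terms of this sum are nonnegative by Theorem~\ref{domination}.

\smallskip\noindent\emph{2. Small exponents.}
Suppose that $k\le D/2$. Since $D<F_{N+1}\le2F_N$, we have $k<F_N$, so
$\delta_k=R_k$. Let $l$ be the remainder of $k$ modulo $F_n$. Then
$0\le l<F_n\le F_{N-2}$, and~\eqref{steps} and~\eqref{sums} give
\[
 \delta_k\ge R_l\ge Y_0=1.
\]

\smallskip\noindent\emph{3. Reflection.}
Suppose now that $k>D/2$. Put $j=k-F_N$ and $j'=L-k$. Then
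\[
 j+j'=E-1,\qquad j'-j=T+1-2k\ge1,
\]
and therefore $j+1\le E/2\le j'$. Also $j'<D/2$, because $L\le D$.

If $j'<F_{N-2}$, put $j''=j'$. Otherwise let $j''$ be the integer congruent
to $j'$ modulo $F_n$ with $F_{N-2}-F_n\le j''<F_{N-2}$. In both cases
$R_{j'}\ge R_{j''}$, by~\eqref{steps}. Moreover, $j''\ge E/2$ in both cases,
since
\[
 2(F_{N-2}-F_n)-E=(2F_{N-2}-F_{N-1})+(F_{m+2}-3)+(F_{n+2}-2F_n)\ge0.
\]
Combining~\eqref{split} with~\eqref{sums}, we obtain
\begin{equation}\label{key}
 \delta_k\ge\eps(k)+\sum_{j<l\le j''}Y_l.
\end{equation}
The range of summation contains $\lfloor E/2\rfloor$ and $\lceil E/2\rceil$,
so $\delta_k\ge\eps(k)+y$. If $n\ge4$, Theorem~\ref{domination} gives
$\delta_k\ge0$, with strict inequality unless $m=n=4$.

\smallskip\noindent\emph{4. Width three.}
It remains to examine~\eqref{key} when $n=3$. Here $Y=1/(1-q^2)$ and $E=-2$.
If $3\nmid m$, then $\eps=0$ and $\delta_k\ge0$. If $3\mid m$, then $F_{m+1}$
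and $F_{m+2}$ are odd and $F_N$ is even. Thus $P_{m,3}(-1)=F_N/2$,
and~\eqref{epsformula} gives $\eps(k)=(-1)^k$.

We have $j\le-2$ and $j''\ge-1$. If $j''\ge0$, the sum in~\eqref{key}
includes $Y_0=1$, so $\delta_k\ge0$. If $j''=-1$, then $j'=-1$. In that case
$k=F_N-2$ is even, and $\delta_k\ge1$. The induction is complete.
\end{proof}

\section{FiboCatalan quotients}\label{catalan}
The rational $q$-FiboCatalan polynomial is $P_{m,n}/[F_{m+n}]_q$, where
$\gcd(m,n)\in\{1,2\}$. Bergeron, Ceballos and K\"ustner~\cite{BCK} proved
that it lies in $\Z[q]$ and conjectured that its coefficients are
nonnegative. We prove a multinomial version with no restriction on the
greatest common divisor.

Put $\Phi_t=[F_1]_q\cdots[F_t]_q$, with $\Phi_0=1$. For a sequence
$\mathbf k=(k_1,\ldots,k_s)$ of nonnegative integers with sum $N$, let
$M_{\mathbf k}=\Phi_N/(\Phi_{k_1}\cdots\Phi_{k_s})$.

\begin{theorem}\label{multinomial}
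Let $k_1,\ldots,k_s$ be positive integers with sum $N$ and greatest common
divisor $g$. Then $M_{\mathbf k}$ is unimodal, and
\[
 \frac{[F_g]_q}{[F_N]_q}\,M_{\mathbf k}\in\N[q].
\]
\end{theorem}
The FiboCatalan conjecture is the case $s=2$, $g\le2$. For that case, the
deduction from unimodality is already in~\cite{CIMSY}. We use the division
lemma of Guo and Krattenthaler~\cite[Lemma~5.1]{GK}, in the form proved
in~\cite[Lemma~3]{Prellberg}.

\begin{lemma}\label{division}
If a palindromic unimodal polynomial in $\N[q]$ is divisible by
$[a]_{q^b}$, where $a,b\ge1$, then the quotient belongs to $\N[q]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{multinomial}]
We have $M_{\mathbf k}=\prod_{i=2}^sP_{k_1+\cdots+k_{i-1},\,k_i}$. Products
of palindromic unimodal polynomials with nonnegative coefficients have the
same three properties. The first assertion therefore follows from
Theorem~\ref{main}.

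Let $\mathbf k^{(i)}$ be obtained by lowering $k_i$ by one. For every $i$,
\[
 \frac{M_{\mathbf k}}{[F_N]_q}=\frac{M_{\mathbf k^{(i)}}}{[F_{k_i}]_q}.
\]
Each pole of this function is thus simple, and is a zero of every
$[F_{k_i}]_q$. By~\eqref{fib}, it is a zero of $[F_g]_q$. Consequently
$M_{\mathbf k}$ is divisible by $[F_N]_q/[F_g]_q=[F_N/F_g]_{q^{F_g}}$, and
Lemma~\ref{division} applies.
\end{proof}

\section{Remarks and questions}
The proof gives more than strictness near the centre. For $m\ge8$,
$4\le n\le m$ and $D/2<k\le T/2$, it shows that
\[
 \delta_k>\left(\frac\kappa2-2\right)F_{m-2}^{\,n-4}.
\]

Theorem~\ref{main} does not extend to all Lucas sequences. For the Pell
numbers $1,2,5,12,\ldots$, the analogue of $P_{2,2}$ is
\[
 [5]_q[6]_{q^2}=1+q+2q^2+2q^3+3q^4+2q^5+3q^6+\cdots.
\]
Our argument uses both $F_1=F_2=1$ and $F_N=F_{N-1}+F_{N-2}$. The first
supplies the partial sums in~\eqref{sums}. The second centres the sum
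in~\eqref{key} at $E/2$, where reciprocity controls $Y$.

The addition formula in~\eqref{fib} also transfers complete intersections
to their Fibonacci analogues. Suppose that $v$ forms of weights $\alpha_i$
are a regular sequence in $v$ variables of weights $\beta_h$. At least $|J|$
of the forms remain nonzero on the coordinate subspace indexed by $J$, so
their weights lie in the monoid generated by $\{\beta_h:h\in J\}$.
By~\eqref{fib}, the corresponding $F_{\alpha_i}$ lie in the monoid generated
by $\{F_{\beta_h}:h\in J\}$. Lemma~\ref{criterion} then provides a regular
sequence of weights $F_{\alpha_i}$ in variables of weights $F_{\beta_h}$.
For example, Yang and Zhong~\cite{YZ} realize every polynomial quotient of
two Gaussian polynomials with a common upper index by a complete
intersection, with the weights of its product formula. The Fibonacci
analogue of each such quotient therefore belongs to $\N[q]$.

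The same transfer, applied to the cohomology ring of a Grassmannian, shows
that $P_{m,n}$ is the Hilbert series of an Artinian complete intersection.
Our proof compares dimensions, and does not produce injections between the
graded pieces.

\begin{problem}
Let $A$ be the quotient of a polynomial ring with variables of weights
$F_1,\ldots,F_n$ by general forms of weights $F_{m+1},\ldots,F_{m+n}$.
Is multiplication by a general element of weight one injective from
$A_{k-1}$ to $A_k$ for all $k\le T/2$?
\end{problem}

On the combinatorial side, Connelly, Ito, Martinez, Shevchenko and
Yang~\cite{CIMSY} give a chain decomposition of the tilings for $n=2$.
Theorem~\ref{main} shows that there is no numerical obstruction to the
following.

\begin{problem}
For all $m,n$ and $1\le k\le T/2$, describe an injection from the
path--domino tilings of weight $q^{k-1}$ to those of weight $q^k$.
\end{problem}

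\end{document}
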